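\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bH}{\mathbf H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Automorphic Growth in Solvable and Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The automorphic growth function of a finitely generated group records how many orbits of its automorphism group contain an element of length at most $n$. We show that for virtually solvable groups, and for linear groups over any field, this function is exponential unless the group is virtually nilpotent. Moreover, the exponential rate is bounded below independently of the generating set. In the solvable case we separate orbits by divisibility, as Hull did for conjugacy classes in polycyclic groups. In the linear case we replace divisibility by a character sum over all homomorphisms to a finite simple group, which we estimate using the Balog--Szemer\'edi--Gowers theorem.
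\end{abstract}

\section{Introduction}
Let $G$ be a group with a finite generating set $S$. We write $\vert\cdot\vert_S$ for word length and $B_S(n)$ for the set of elements of length at most $n$. The {\em automorphic growth function} of $G$ is
\[
\gamma^a_{G,S}(n)=\#\{\Aut(G)\text{-orbits which meet } B_S(n)\}.
\]
It is bounded above by the conjugacy growth function, which is in turn bounded by the ordinary growth function $\#B_S(n)$. Put
\[
\omega(G,S)=\liminf_{n\to\infty}\frac1n\log\gamma^a_{G,S}(n),\qquad \omega(G)=\inf_S\omega(G,S).
\]
We call the automorphic growth {\em exponential} if $\omega(G,S)>0$, and {\em polynomially bounded} if $\gamma^a_{G,S}(n)=O(n^d)$ for some $d$. Neither property depends on $S$. We call it {\em uniformly exponential} if $\omega(G)>0$.

The general study of this function was begun by Elliott, Evetts and Levine \cite{EEL}. They show that it can behave quite differently from conjugacy growth: it is linear for every $\Z^k$ with $k\geq1$, and it is not a commensurability invariant even among virtually abelian groups. They prove that it is exponential for non-abelian free groups (see also \cite{KSS}), for Thompson's groups $T$ and $V$, and for $SL(k,\Z)$ with $k\geq3$. Each of these proofs depends on a description of the automorphism group. Recalling the expectation of Guba and Sapir \cite{GS} that ordinary groups of exponential growth have exponential conjugacy growth, they observe that automorphic growth is exponential in all of their finitely presented examples of exponential growth.

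For solvable and for linear groups, a group which is not virtually nilpotent has exponential growth by the theorems of Milnor, Wolf and Tits \cite{M,W,Ti}. The same is true of conjugacy growth, by Hull \cite{H} for polycyclic groups, Breuillard and Cornulier \cite{BC} for solvable groups, and Breuillard, Cornulier, Lubotzky and Meiri \cite{BCLM} for linear groups. To our knowledge the corresponding problem for automorphic growth has remained open in both classes. We settle it.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group which is virtually solvable, or is linear over a field of any characteristic. If $G$ is virtually nilpotent, its automorphic growth is polynomially bounded. Otherwise its automorphic growth is uniformly exponential.
\end{theorem}

Automorphisms need not descend to a quotient, so a lower bound for a quotient of $G$ does not by itself give one for $G$. Nevertheless, our proof yields the following stronger statement.

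\begin{theorem}\label{general}
Let $G$ be a finitely generated group. Suppose that a subgroup of finite index in $G$ has a quotient which is solvable or linear, and is not virtually nilpotent. Then $G$ has uniformly exponential automorphic growth.
\end{theorem}

For example, this applies whenever a subgroup of finite index maps onto a non-abelian free group. It also follows that every finitely generated group containing such a $G$ as a normal subgroup has exponential conjugacy growth. Theorem \ref{main} strengthens the uniform exponential conjugacy growth proved in \cite[Theorem 1.1]{BC} and \cite[Theorem 1.1]{BCLM}. Our rate depends on $G$; we do not claim an analogue of the bound in terms of the dimension alone in \cite[Theorem 1.2]{BCLM}.

Our starting point is Hull's argument \cite{H}. He finds a vector $u$ in a normal subgroup $\Z^k$ whose multiples $u,2u,\dots,mu$ all have length $O(\log m)$, and shows that no automorphism of $\Z^k$ carries one multiple to another. This last step says that divisibility is preserved, and it makes no use of the automorphism being inner. For solvable groups we take multiples $tu$ in a module over a finitely generated domain. The new difficulty is that automorphisms of $G$ may act on the domain itself through an infinite group. The reduction to metabelian groups, by a theorem of Groves, follows \cite{Br,BC}.

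A linear group need not have a useful abelian normal subgroup, and the characteristic polynomials counted in \cite{BCLM} are not preserved by automorphisms. However, divisibility can be expressed in a way that makes sense in any group. If $p$ is a prime and $\chi$ is a non-trivial irreducible character of $\Z/p\Z$, then
\[
\sum_{\rho\in\Hom(\Z^k,\,\Z/p\Z)}\chi(\rho(u))
\]
equals $p^k$ when $p$ divides $u$, and $0$ otherwise. We form the same sum with $G$ in place of $\Z^k$ and a finite simple quotient in place of $\Z/p\Z$. Such sums are familiar as invariants of words in free groups; see \cite{PP}. We prove that exponentially many of them are linearly independent on a ball. The finite quotients are supplied by \cite{BCLM}, and nothing needs to be known about $\Aut(G)$.

\section{Proofs}
A finitely generated virtually nilpotent group has polynomially bounded ordinary growth \cite{W}, and hence polynomially bounded automorphic growth. So Theorem \ref{main} follows from Theorem \ref{general}. The first lemma is a uniform version of observations made in \cite[Section 3]{EEL}.

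\begin{lemma}\label{reduce}
Let $H$ be a characteristic subgroup of a finitely generated group $G$. Then $\omega(G)\geq\omega(G/H)$. If $H$ has finite index $m$, then also $\omega(G)\geq\omega(H)/(2m-1)$.
\end{lemma}
\begin{proof}
Automorphisms of $G$ induce automorphisms of $G/H$, and balls in $G$ map onto balls in $G/H$. This gives the first inequality. If $H$ has index $m$, every coset has a representative in $B_S(m-1)$, so Schreier's lemma shows that $T=H\cap B_S(2m-1)$ generates $H$. Elements in distinct $\Aut(H)$-orbits lie in distinct $\Aut(G)$-orbits. Therefore $\gamma^a_{H,T}(n)\leq\gamma^a_{G,S}((2m-1)n)$.
\end{proof}

The solvable case will be reduced to the following.

\begin{proposition}\label{metabelian}
If $G$ is finitely generated, metabelian and not virtually nilpotent, then $\omega(G)>0$.
\end{proposition}
\begin{proof}
Conjugation makes $M=[G,G]$ a module over the commutative noetherian ring $R=\Z[G/M]$. It is generated by the commutators of pairs of elements of any generating set of $G$. There are finitely many primes of $R$ minimal over the annihilator of $M$, and $\Aut(G)$ permutes them. Their intersection $J$ satisfies $J^iM=0$ for large $i$.

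Suppose that $G$ has finite image in $(R/P)^\times$ for each of these primes $P$. Then there is a subgroup $G_0$ of finite index such that $g-1\in J$ for all $g\in G_0$. Since $[G_0,G_0]\leq M$ and $[G_0,J^iM]\leq J^{i+1}M$, the group $G_0$ is nilpotent, a contradiction. So we may fix one of these primes $P$ for which $G$ has infinite image in the unit group of $D=R/P$.

Let $K$ be the field of fractions of $D$, and let $V=M\otimes_RK=M_P/PM_P$. By Nakayama's lemma $V\neq0$. The image $\overline M$ of $M$ in $V$ is a finitely generated $D$-module which spans $V$. The stabilizer $A$ of $P$ has finite index in $\Aut(G)$. It acts on $D$ and $K$ by ring automorphisms. It also acts additively on $V$, preserving $\overline M$, and $\phi(av)=\phi(a)\phi(v)$ for $\phi\in A$, $a\in K$ and $v\in V$. None of these objects depends on a generating set.

Now fix $S$. Choose a commutator $c$ of two elements of $S$ whose image $u\in V$ is non-zero. By clearing denominators, we find a $K$-linear map $\lambda\colon V\to K$ with $\lambda(\overline M)\subseteq D$ and $\delta=\lambda(u)\neq0$. Let $g\in G$ be an element to be chosen below, and let $x\in D^\times$ be its image. For $f=a_0+a_1X+\dots+a_nX^n\in\Z[X]$, the element
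\[
c_f=c^{a_0}gc^{a_1}g\cdots gc^{a_n}g^{-n}\in M
\]
has image $f(x)u$ in $V$, and
\begin{equation}\label{length}
\vert c_f\vert_S\leq(n+1)\bigl(2\vert g\vert_S+4\max_i\vert a_i\vert\bigr).
\end{equation}
If $\phi\in A$ and $\phi(c_f)=c_{f'}$ for a second polynomial $f'$, then $f(\phi(x))\phi(u)=f'(x)u$. Applying $\lambda$, we see that
\begin{equation}\label{divides}
f(\phi(x))\ \text{ divides }\ f'(x)\delta\ \text{ in } D.
\end{equation}

In the rest of this proof, $C$ denotes constants which may depend on $G$ and $S$ but not on $n$. For large $n$ we will find at least $2^n/(Cn)$ polynomials $f$ with $\vert c_f\vert_S\leq C_0n$, where $C_0$ is independent of $S$. We will also find a subgroup $A_0$ of finite index in $A$, independent of $n$, each of whose orbits contains $c_f$ for at most $Cn^C$ of these $f$. An $\Aut(G)$-orbit is a union of at most $[\Aut(G):A_0]$ orbits of $A_0$. So it will follow that $\omega(G,S)\geq(\log2)/C_0$, as required. Let $k$ be the prime field of $K$.

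\medskip
{\em Case 1: $K$ is algebraic over $k$.} As $K$ is finitely generated and infinite, it is a number field. Let $A_0$ be the kernel of the action of $A$ on $K$.

There is an integer $j\geq1$, depending only on $K$, such that each $y\in K^\times$ which is not a root of unity satisfies $\vert y^j\vert\geq2$ for some absolute value on $K$. Indeed, if $y$ is not an algebraic integer, a suitably scaled non-archimedean absolute value will do. If $y$ is an algebraic integer, it has a complex conjugate of modulus greater than $1$ by Kronecker's theorem, and only finitely many integers of $K$ have all their conjugates of modulus less than $2$.

Some $s\in S$ has image of infinite order in $D^\times$. Take $g=s^j$, so that $\vert x\vert\geq2$ for some absolute value. We use the $2^n-1$ non-zero polynomials $f$ of degree less than $n$ with coefficients in $\{0,1\}$. The length bound follows from (\ref{length}). The values $f(x)$ are non-zero and distinct, because $\vert x\vert^i>1+\vert x\vert+\dots+\vert x\vert^{i-1}$ for all $i\geq1$.

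Choose a finite set $\Sigma$ of places of $K$, including the archimedean ones, such that $D$ lies in the ring $\cO_\Sigma$ of $\Sigma$-integers and $\delta\in\cO_\Sigma^\times$. If $c_f$ and $c_{f'}$ lie in one $A_0$-orbit, then (\ref{divides}), applied in both directions, gives $f(x)/f'(x)\in\cO_\Sigma^\times$. For the normalized absolute values we have $\log\vert f(x)\vert_v\leq Cn$ when $v\in\Sigma$. By the product formula, the sum of these logarithms over $\Sigma$ is non-negative. So all of them lie in $[-Cn,Cn]$, and the same holds for $f'$. By Dirichlet's unit theorem, the map $\cO_\Sigma^\times\to\R^\Sigma$, $y\mapsto(\log\vert y\vert_v)_v$, has finite kernel and discrete image. Given $f'$, there are therefore at most $Cn^{\#\Sigma}$ possibilities for $f(x)/f'(x)$, and hence for $f$.

\medskip
{\em Case 2: $K$ is transcendental over $k$.} Take $A_0=A$, and choose $g\in S$ whose image $x$ is transcendental. Let $\cO$ be the integral closure of $k[D]$ in $K$. It is a finitely generated $k$-algebra on which $A$ acts. Fix, independently of $S$, a normal projective variety $Y$ over $k$ which contains $U=\operatorname{Spec}\cO$ as a dense open subset. We do not require $A$ to act on $Y$. Let $Z_1,\dots,Z_\nu$ be the prime divisors of $Y$ which miss $U$. We call them {\em boundary} divisors.

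A {\em zero} of $y\in K^\times$ is a prime divisor $Z$ with $\ord_Z(y)>0$. A projective embedding of $Y$ assigns a positive integer degree to each prime divisor, and $\sum_Z\ord_Z(y)\deg Z=0$; see \cite[Section 1.4]{BoG}. Thus
\[
h(y)=\sum_Z\max\{\ord_Z(y),0\}\deg Z
\]
is also the degree of the divisor of poles of $y$, and $h(yy')\leq h(y)+h(y')$. We have $h(y)=0$ exactly when $y$ lies in the algebraic closure $k'$ of $k$ in $K$, which is a finite extension of $k$. If $y$ is transcendental and $f\in k[X]$ is non-constant, comparing poles gives $h(f(y))=h(y)\deg f$ and shows that $y$ is regular at every zero of $f(y)$. By B\'ezout's identity, $f(y)$ and $f'(y)$ then have no common zero when $f$ and $f'$ are coprime.

Let $\ell$ be the characteristic of $k$ if this is positive, and let $\ell=2$ otherwise. Let $\cP_n$ be the set of monic polynomials of degree $n$ with coefficients in $\{0,\dots,\ell-1\}$ which are irreducible modulo $\ell$. These are distinct irreducible elements of $k[X]$, and $\#\cP_n\geq\ell^n/(2n)$. Fix $p_i\in\cP_i$ for $1\leq i\leq\nu+1$, independently of $S$, and put $p=p_1\cdots p_{\nu+1}$.

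For $n\geq2$ we use the polynomials $f=pt$, where $t\in\cP_n$ and $t(x)$ has no boundary zero. The last condition excludes at most $\nu$ members of $\cP_n$. It ensures that $t(x)$ has a zero meeting $U$, so that $t(x)$ is not a unit of $\cO$. The coefficients of $pt$ are bounded independently of $n$ and $S$, and so (\ref{length}) gives the length bound.

Fix one such polynomial $pt'$, and put $w=p(x)t'(x)\delta$. Then $w\neq0$ and $h(w)\leq Cn$. For each $t$ such that $c_{pt}$ lies in the $A$-orbit of $c_{pt'}$, choose $\phi_t\in A$ with $\phi_t(c_{pt})=c_{pt'}$. The element $y_t=\phi_t(x)$ is a transcendental unit of $\cO$. By (\ref{divides}), $p(y_t)t(y_t)$ divides $w$ in $\cO$. We draw one conclusion from each factor.

First, no two of the $\nu+1$ functions $p_i(y_t)$ have a common zero, so one of them has no boundary zero. For this $i$ we get
\[
h(y_t)\leq h(p_i(y_t))\leq h(w)\leq Cn.
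\]
The divisor of the unit $y_t$ is supported on $Z_1,\dots,Z_\nu$, so there are at most $Cn^\nu$ possibilities for it. Second, $t(y_t)=\phi_t(t(x))$ is not a unit of $\cO$, so we can choose a zero $Z(t)$ of $t(y_t)$ which meets $U$. This is also a zero of $w$, so there are at most $Cn$ possibilities for it.

It remains to show that the divisor of $y_t$ and the zero $Z(t)$ together leave at most $C$ possibilities for $t$. Fix $t_1$, and suppose that $t_2$ gives the same divisor and the same zero $Z$. Then $y_{t_2}=\kappa y_{t_1}$ for some $\kappa\in k'$. The residue field of $Z$ contains $k'$. If $\theta$ is the image of $y_{t_1}$ in this field, then
\[
t_1(\theta)=0\quad\text{and}\quad t_2(\kappa\theta)=0.
\]
Hence $t_2$ is the minimal polynomial of $\kappa\theta$ over $k$, and is determined by $\kappa$. In positive characteristic $k'$ is finite, and we are done. In characteristic zero, $t_1$ and $t_2$ have coefficients in $\{0,1\}$, and their leading and constant coefficients are $1$. So $\theta$ and $\kappa\theta$ are algebraic units all of whose conjugates have modulus between $1/2$ and $2$. It follows that $\kappa$ is an integer of the number field $k'$ all of whose conjugates have modulus at most $4$. There are only finitely many of these.
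\end{proof}

For the linear case we need some facts about finite groups. Let $0<\epsilon\leq1/2$. We say that a non-abelian finite simple group $L$ of order $N$ is {\em $\epsilon$-good} if
\[
\vert\chi(x)\vert\leq N^{-\epsilon}\chi(1)
\]
for every non-trivial irreducible character $\chi$ and every $x\neq1$. Representations of $L$ are taken to be unitary, and $\Vert\cdot\Vert$ is the operator norm. For a subset $X$ of a group, $X^i$ is the set of products of $i$ elements of $X$. The next lemma collects standard consequences of the definition.

\begin{lemma}\label{good}
Let $L$ be $\epsilon$-good of order $N$, and let $X\subseteq L$.
\begin{enumerate}
\item[(a)] If $\sigma$ is a representation of $L$ with no non-zero fixed vector, then $\Vert\frac1N\sum_{x\in X}\sigma(x)\Vert\leq2N^{-\epsilon/2}$.
\item[(b)] If $\#X\geq2N^{1-\epsilon/3}$, then $X^3=L$.
\item[(c)] If $X$ is a non-trivial conjugacy class and $m=\lceil1/\epsilon\rceil$, then $X^m=L$.
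\end{enumerate}
\end{lemma}
\begin{proof}
A non-trivial irreducible character satisfies $N=\sum_x\vert\chi(x)\vert^2\leq\chi(1)^2(1+N^{1-2\epsilon})$. So the least degree $d_0$ of such a character is at least $N^\epsilon/2$. In (a) we may assume that $\sigma$ is irreducible, and then Plancherel's formula gives $d_0\Vert\sum_{x\in X}\sigma(x)\Vert^2\leq N\#X\leq N^2$. For (b) we use the theorem of Gowers \cite{Go}, in the form given by Nikolov and Pyber \cite{NP}, that $X^3=L$ whenever $\#X>Nd_0^{-1/3}$. For (c), let $x\in X$. By the formula of Frobenius, the number of ways to write $z\in L$ as a product of $m$ elements of $X$ is
\[
\frac{(\#X)^m}{N}\sum_\chi\chi(1)\overline{\chi(z)}\left(\frac{\chi(x)}{\chi(1)}\right)^m.
\]
The trivial character contributes $1$ to the sum. The others contribute at most $(N-1)N^{-\epsilon m}<1$ in absolute value.
\end{proof}

We also need Tao's non-commutative form of the Balog--Szemer\'edi--Gowers theorem. The following is \cite[Theorem 5.4]{T}, applied to $W$ and $W^{-1}$.

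\begin{theorem}\label{bsg}
There is an absolute constant $b_0\geq1$ with the following property. Let $\tau\geq2$, and let $W$ be a finite non-empty subset of a group. Suppose that $w_1w_2^{-1}w_3w_4^{-1}=1$ has at least $(\#W)^3/\tau$ solutions with all $w_i\in W$. Then there are an element $g$ and a symmetric set $H$ containing $1$ such that
\[
\#(W\cap gH)\geq\tau^{-b_0}\#W\quad\text{and}\quad\#(H^i)\leq\tau^{b_0i}\#W\ \text{ for all } i\geq1.
\]
\end{theorem}

Given any map $\psi\colon L\to L$ and a set $X\subseteq L$, let $E(X)$ be the number of quadruples of elements of $X$ which satisfy both
\[
x_1x_2^{-1}x_3x_4^{-1}=1\quad\text{and}\quad\psi(x_1)\psi(x_2)^{-1}\psi(x_3)\psi(x_4)^{-1}=1.
\]
The next two lemmas show that no map $\psi$ can correlate two representations of equal degree which are not related by an automorphism. The combination of Theorem \ref{bsg} with large representation degrees goes back to Bourgain and Gamburd \cite{BGa}, and related arguments in products of two simple groups appear in \cite{BGGT,SS}. The fourth moment identity in Lemma \ref{norm} is the one used by Gowers and Hatami \cite{GH}.

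\begin{lemma}\label{affine}
For each $\epsilon$ there is $\eta>0$ such that the following holds for every $\epsilon$-good group $L$ whose order $N$ is large enough in terms of $\epsilon$. If $\psi\colon L\to L$ is any map and $E(X)\geq N^{3-\eta}$, then there are $z\in L$ and an endomorphism $\alpha$ of $L$ such that $\psi(x)=z\alpha(x)$ for at least $N^{1-\epsilon/4}$ elements $x\in X$.
\end{lemma}
\begin{proof}
Put
\[
m=\lceil1/\epsilon\rceil,\qquad\eta=\frac{\epsilon}{4(b_0+1)(18m+2)},\qquad\tau=N^\eta,\qquad\tau_1=\tau^{b_0+1},
\]
so that $\tau_1^{18m+2}=N^{\epsilon/4}$. Let $W=\{(x,\psi(x)):x\in X\}\subseteq L\times L$. We have $(\#W)^3\geq E(X)\geq N^3/\tau\geq(\#W)^3/\tau$, and in particular $\#W\geq N/\tau$. Theorem \ref{bsg} gives $g=(g_1,g_2)$ and a symmetric set $H\subseteq L\times L$ containing $1$ with
\[
\#(W\cap gH)\geq N/\tau_1,\qquad\#(H^i)\leq\tau_1^iN.
\]
Let $\pr_1,\pr_2$ be the two projections to $L$. Since $\pr_1$ is injective on $W$, we get $\#\pr_1(H)\geq N/\tau_1\geq N^{1-\epsilon/4}$. For large $N$, Lemma \ref{good}(b) gives $\pr_1(H^3)=L$.

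Suppose first that $\pr_2$ is injective on $H^6$. Then $N\leq\#(H^3)\leq\#(H^6)\leq N$. So $H^3=H^6$ is a subgroup of order $N$ which projects onto the first factor, that is, the graph of an endomorphism $\alpha$. Every $(x,y)\in gH$ then satisfies $y=g_2\alpha(g_1)^{-1}\alpha(x)$. Applying this to the elements of $W\cap gH$ proves the lemma in this case.

Otherwise $H^{12}$ contains an element $(x,1)$ with $x\neq1$. Conjugating by the elements of $H^3$, we find that $H^{18}$ contains $(x',1)$ for every conjugate $x'$ of $x$. By Lemma \ref{good}(c), $L\times\{1\}\subseteq H^{18m}$. Hence
\[
N\cdot\#\pr_2(H)\leq\#(H^{18m+1})\leq\tau_1^{18m+1}N.
\]
So at least $N/\tau_1^{18m+2}=N^{1-\epsilon/4}$ elements of $W\cap gH$ have the same second coordinate $z$, and we take $\alpha$ to be trivial.
\end{proof}

\begin{lemma}\label{norm}
For each $\epsilon$ there is $\beta>0$ such that the following holds for every $\epsilon$-good group $L$ whose order $N$ is large enough in terms of $\epsilon$. Let $\pi,\pi'$ be non-trivial irreducible representations of $L$ of the same degree, with $\pi\not\cong\pi'\circ\alpha$ for all $\alpha\in\Aut(L)$. Then for every map $\psi\colon L\to L$,
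\[
\Bigl\Vert\frac1N\sum_{x\in L}\pi'(\psi(x))\otimes\overline\pi(x)\Bigr\Vert\leq N^{-\beta}.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{affine} repeatedly, each time removing the elements it provides. This gives a partition of $L$ into sets $X_0,X_1,\dots,X_s$ with $s\leq N^{\epsilon/4}$, such that $E(X_0)<N^{3-\eta}$, and such that $\psi(x)=z_i\alpha_i(x)$ on $X_i$ for $i\geq1$. Put
\[
\Phi_i=\frac1N\sum_{x\in X_i}\pi'(\psi(x))\otimes\overline\pi(x).
\]
Let $i\geq1$. As $L$ is simple, $\alpha_i$ is trivial or is an automorphism. In either case $\pi$ is not a constituent of $\pi'\circ\alpha_i$, so $(\pi'\circ\alpha_i)\otimes\overline\pi$ has no non-zero fixed vector. Factoring out the unitary operator $\pi'(z_i)\otimes1$ and using Lemma \ref{good}(a), we get $\Vert\Phi_i\Vert\leq2N^{-\epsilon/2}$.

To estimate $\Phi_0$, let $\chi'$ be the character of $\pi'$ and let $d$ be its degree. For each irreducible representation $\sigma$, of degree $d_\sigma$, put
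\[
\Psi_\sigma=\frac1N\sum_{x\in X_0}\pi'(\psi(x))\otimes\sigma(x).
\]
The sum $\sum_\sigma d_\sigma\tr\sigma(x)$ equals $N$ for $x=1$ and vanishes otherwise. Therefore
\[
\sum_\sigma d_\sigma\tr\bigl((\Psi_\sigma\Psi_\sigma^*)^2\bigr)=\frac1{N^3}\sum\chi'\bigl(\psi(x_1)\psi(x_2)^{-1}\psi(x_3)\psi(x_4)^{-1}\bigr),
\]
where the sum on the right is over the quadruples in $X_0$ with $x_1x_2^{-1}x_3x_4^{-1}=1$. There are at most $N^3$ of these. Exactly $E(X_0)$ of them contribute $d$, and each of the others contributes at most $N^{-\epsilon}d$ in absolute value. On the left every term is non-negative, and the term $\sigma=\overline\pi$ is at least $d\Vert\Phi_0\Vert^4$. Thus $\Vert\Phi_0\Vert^4\leq N^{-\eta}+N^{-\epsilon}$.

The norm in the statement is therefore at most $2N^{-\epsilon/4}+(N^{-\eta}+N^{-\epsilon})^{1/4}$. Since $\eta<\epsilon$, we may take $\beta=\eta/5$.
\end{proof}

These estimates allow us to count automorphic orbits using a single finite quotient, whose kernel need not be characteristic.

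\begin{proposition}\label{finite}
For each $\epsilon$ and $r$ there are integers $j$ and $N_0$ with the following property. Let $G$ be a group which can be generated by $r$ elements, and let $S$ be any finite generating set of $G$. Let $L$ be $\epsilon$-good of order $N\geq N_0$, and let $\rho_0\colon G\to L$ be a homomorphism with $\rho_0(B_S(n))=L$. Let $\Xi$ be a set of non-trivial irreducible characters of $L$, all of the same degree and lying in distinct $\Aut(L)$-orbits. Then
\[
\gamma^a_{G,S}(2jn)\geq\#\Xi.
\]
\end{proposition}
\begin{proof}
Take $\beta$ and $N_0$ from Lemma \ref{norm}, and choose $j$ with $2j\beta\geq r+2$. For $\chi\in\Xi$ define
\[
I_\chi(g)=\sum_{\rho\in\Hom(G,L)}\chi(\rho(g)).
\]
This sum has at most $N^r$ terms. Since $\Aut(G)$ permutes $\Hom(G,L)$, the function $I_\chi$ is constant on $\Aut(G)$-orbits. So it is enough to show that the $I_\chi$ are linearly independent as functions on $B_S(2jn)$.

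For each $x\in L$, choose $\tilde x\in B_S(n)$ with $\rho_0(\tilde x)=x$. Let $x_1,\dots,x_{2j}$ be independent uniformly distributed elements of $L$, and put
\[
g=\tilde x_1\tilde x_2^{-1}\cdots\tilde x_{2j-1}\tilde x_{2j}^{-1}\in B_S(2jn).
\]
It suffices to prove that the matrix with entries
\[
a_{\chi\chi'}=\E\bigl[I_{\chi'}(g)\overline{\chi(\rho_0(g))}\bigr],\qquad\chi,\chi'\in\Xi,
\]
is invertible, since a linear relation among the $I_{\chi'}$ on $B_S(2jn)$ would give a relation among its columns.

Let $\pi,\pi'$ be representations with characters $\chi,\chi'$. For $\rho\in\Hom(G,L)$, put
\[
\Phi_\rho=\frac1N\sum_{x\in L}\pi'(\rho(\tilde x))\otimes\overline\pi(x).
\]
Now $(\pi'\circ\rho)\otimes(\overline\pi\circ\rho_0)$ is a unitary representation of $G$. By independence, its expected value at $g$ is $(\Phi_\rho\Phi_\rho^*)^j$. Taking traces and summing over $\rho$ gives
\[
a_{\chi\chi'}=\sum_{\rho\in\Hom(G,L)}\tr\bigl((\Phi_\rho\Phi_\rho^*)^j\bigr),
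\]
in which every term is non-negative.

If $\chi=\chi'$, then $\Phi_{\rho_0}$ is the orthogonal projection onto the fixed vectors of $\pi\otimes\overline\pi$, which has rank one. Hence $a_{\chi\chi}\geq1$. If $\chi\neq\chi'$, we apply Lemma \ref{norm} with $\psi(x)=\rho(\tilde x)$ to get $\Vert\Phi_\rho\Vert\leq N^{-\beta}$ for every $\rho$. The operator $\Phi_\rho$ acts on a space of dimension $\chi(1)^2\leq N$, so
\[
0\leq a_{\chi\chi'}\leq N^r\cdot N\cdot N^{-2j\beta}\leq1/N.
\]
As $\#\Xi<N$, the matrix is strictly diagonally dominant, and hence invertible.
\end{proof}

The quotients we need come from the following case of \cite[Corollary 6.2]{BCLM}. It is proved there using strong approximation and the product theorem of Breuillard--Green--Tao and Pyber--Szab\'o.

\begin{theorem}\label{diameter}
Let $\bH$ be a simply connected, absolutely simple linear algebraic group over a global field $K$, and let $a>0$. There is an integer $C_1$, depending only on $\bH$ and $a$, with the following property. Let $T\subseteq\bH(K)$ be a finite symmetric set containing $1$ which generates a Zariski dense subgroup, and suppose that $\#(T^n)\geq e^{an}$ for all $n$. Then for every sufficiently large $n$ there is a prime of $K$, with residue field $\F_q$ and $e^{3an}\leq q\leq e^{4an}$, such that reduction modulo this prime is defined on $\langle T\rangle$ and maps $T^{C_1n}$ onto $\bH(\F_q)$.
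\end{theorem}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{general}]
Every subgroup of finite index in $G$ contains a characteristic subgroup of finite index, and by Lemma \ref{reduce} we may replace $G$ by such a subgroup. Let $Q$ be the quotient in the statement.

Suppose first that $Q$ is virtually solvable. By a theorem of Groves \cite{Gr} (see \cite[Theorem 1.6 and Section 5]{Br}), a finitely generated virtually solvable group which is not virtually nilpotent has a subgroup of finite index with a metabelian quotient which is not virtually nilpotent. So we may assume that $G$ itself has such a quotient. Then $G/G''$ is not virtually nilpotent, and Lemma \ref{reduce} and Proposition \ref{metabelian} give $\omega(G)\geq\omega(G/G'')>0$.

Now suppose that $Q$ is linear and not virtually solvable. By specialization \cite[Section 3]{BG}, a subgroup of finite index in $Q$ has a representation over a global field $K$ whose image is not virtually solvable. The identity component of the Zariski closure of this image is not solvable, so over $\overline K$ it has a simple quotient $\bH_{\rm ad}$ of adjoint type. We may therefore assume that there is a homomorphism $\iota\colon G\to\bH_{\rm ad}(\overline K)$ with Zariski dense image.

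Let $\bH$ be the simply connected Chevalley group of the same type, and let $\Gamma$ be the preimage of $\iota(G)$ in $\bH(\overline K)$. Then $\Gamma$ is Zariski dense, and $\Gamma\to\iota(G)$ is onto with finite central kernel. In particular $\Gamma$ is finitely generated, and after replacing $K$ by a finite extension we have $\Gamma\leq\bH(K)$. A finitely generated linear group which is not virtually solvable has uniform exponential growth \cite{EMO,BG}. By submultiplicativity, there is thus $a>0$ such that $\#(T^n)\geq e^{an}$ for every $n$ and every finite symmetric generating set $T$ of $\Gamma$ containing $1$.

Let $S$ be a finite generating set of $G$, and apply Theorem \ref{diameter} to the preimage $T$ of $\iota(B_S(1))$ in $\Gamma$. For each large $n$ we obtain $q\geq e^{3an}$ and a homomorphism $\Gamma\to\bH(\F_q)$ which maps $T^{C_1n}$ onto $\bH(\F_q)$. Being surjective, it takes central elements to central elements. So if $L$ is the quotient of $\bH(\F_q)$ by its center, we obtain a homomorphism $\rho_0\colon G\to L$ with
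\[
\rho_0(B_S(C_1n))=L.
\]

For large $q$ the group $L$ is simple, of order at most $q^{\dim\bH}$. Gluck \cite{Gl1,Gl2} proved that there is an absolute constant $C_2$ such that $\vert\chi(x)\vert\leq C_2q^{-1/2}\chi(1)$ for all non-trivial irreducible characters $\chi$ and all elements $x\neq1$ of a finite simple group of Lie type over $\F_q$. Hence for large $q$ the group $L$ is $\epsilon$-good with $\epsilon=1/(3\dim\bH)$.

The group $\bH(\F_q)$ has $q^{\operatorname{rank}\bH}\geq q$ semisimple conjugacy classes \cite[Theorem 3.7.6]{C}, and the order of its center is bounded in terms of $\bH$. So there is $C_3$, depending only on $\bH$, such that $L$ has at least $q/C_3$ irreducible characters. Their degrees divide $\#L$, which has $q^{o(1)}$ divisors. Each $\Aut(L)$-orbit of characters has size at most $\#\Out(L)=O(\log q)$. For large $q$ there is therefore a set $\Xi$ as in Proposition \ref{finite} with $\#\Xi\geq q^{1/2}$.

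Let $r$ be the least number of generators of $G$, and let $j$ be given by Proposition \ref{finite} for $\epsilon$ and $r$. For all large $n$,
\[
\gamma^a_{G,S}(2jC_1n)\geq q^{1/2}\geq e^{3an/2}.
\]
Since $\gamma^a_{G,S}$ is non-decreasing, $\omega(G,S)\geq3a/(4jC_1)$. None of $a$, $j$ and $C_1$ depends on $S$, so $\omega(G)>0$.
\end{proof}

\end{document}
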